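\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Pu}{\mathcal P^+}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A note on the Li--Yau inequality for nonlinear uniformly parabolic equations without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeffres and Li \cite{JL} recently extended the Li--Yau inequality to bounded positive solutions of $u_t=F(D^2u)$ on $\R^n$, for uniformly elliptic and positively homogeneous $F$. We show that homogeneity is not needed. Nonnegative solutions of autonomous uniformly parabolic equations, fully nonlinear or in divergence form, satisfy a local bound of the type $u_t\geqslant -Cu/t$, even when the coefficients are only measurable in $x$. For translation invariant equations we obtain the full Li--Yau inequality. The constants depend only on the dimension and on the ellipticity. In particular, in the absence of lower order terms, every ancient solution that is bounded from below is nondecreasing in time.
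\end{abstract}

\section{Introduction}

Li and Yau proved in \cite{LY} that a positive solution of the heat equation on $\R^n\times(0,T)$ satisfies
\begin{equation}\label{LY}
\frac{\abs{Du}^2}{u^2}-\frac{u_t}{u}\leqslant \frac{n}{2t},
\end{equation}
and that the same holds on complete manifolds with nonnegative Ricci curvature. An inequality of this type contains the one-sided bound $u_t\geqslant -Cu/t$. By integration it also gives
\begin{equation}\label{integrated}
u(x,t)\geqslant \theta\, u(y,s)\left(\frac st\right)^{C}\exp\left(-C\frac{\abs{x-y}^2}{t-s}\right),\quad 0<s<t,
\end{equation}
with $\theta=1$. The theorems of Moser \cite{Mo} and of Krylov and Safonov \cite{KS} give (\ref{integrated}) for general uniformly parabolic equations, but with some $\theta<1$. This loss matters, because (\ref{integrated}) can be differentiated at $(y,s)=(x,t)$ only when $\theta=1$.

Nonlinear versions of (\ref{LY}) go back to the estimate of Aronson and B\'enilan \cite{AB} for the porous medium equation. B\'enilan and Crandall \cite{BC} then showed that one-sided bounds on $u_t$ follow from the comparison principle when the operator is homogeneous of degree different from one. Operators of degree one have been treated very recently. Banerjee, Garofalo and Mahmoudian \cite{BGM} obtained a sharp Li--Yau inequality for the normalized $p$-Laplacian. Jeffres and Li \cite[Theorem 1.1]{JL} considered $u_t=F(D^2u)$, where $F$ is uniformly elliptic with constants $\lambda\leqslant\Lambda$ and
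$$F(qX)=qF(X),\quad q\geqslant0.$$
For positive viscosity solutions on a flat torus, or on $\R^n$ if they are bounded and uniformly continuous on strips, they proved
$$\lambda\frac{\abs{Du}^2}{u^2}-\frac{u_t}{u}\leqslant\frac{n\Lambda}{2\lambda t}.$$
Their theorem needs no convexity of $F$. It leaves two natural questions:
\begin{itemize}
\item Does a Li--Yau inequality hold when the operator is uniformly elliptic but not homogeneous?
\item What remains true for local solutions, and for operators that depend on $x$ in a merely measurable way?
\end{itemize}
The first question concerns, for instance, Bellman and Isaacs equations with running costs, and gradient flows of uniformly convex integral functionals. The proofs quoted above work with $\log u$ or with a power of $u$, or they compare $u$ with a multiple of itself, and these operations rely on homogeneity. Crandall and Pierre \cite{CP} replaced homogeneity by a condition of convexity type for $u_t=\Delta\varphi(u)$, and Hauer \cite{Ha} allowed Lipschitz perturbations of a homogeneous operator. As far as we know, the question was open for a general uniformly elliptic $F$. So was its qualitative form, which asks whether positive ancient solutions are nondecreasing in time. For linear equations this monotonicity is classical, but it is obtained by superposition of minimal solutions (see \cite{KT,LZ}).

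As for the second question, the gradient term cannot survive with measurable coefficients, since stationary solutions may have an unbounded gradient. One can still ask for the bound on $u_t$. For linear equations in nonsmooth settings, the recent preprint \cite{Dir} studies Li--Yau inequalities on Dirichlet spaces through the heat kernel, a tool that is not available for nonlinear equations.

In this note we answer both questions for the equations
\begin{eqnarray}
u_t&=&F(x,u,Du,D^2u),\label{eqN}\\
u_t&=&\dv A(x,Du)+B(x,u,Du).\label{eqD}
\end{eqnarray}
We assume only that they are uniformly parabolic, Lipschitz with respect to $u$ and its derivatives, and solved by $u=0$. Theorem \ref{main} states that nonnegative solutions on $\Omega\times(0,T)$ satisfy
$$u_t\geqslant -C\kappa u,\qquad \kappa(x,t):=\frac1t+\frac1{\dist(x,\partial\Omega)^2}+\beta^2+\gamma,$$
where $\beta$ and $\gamma$ are the Lipschitz constants of the lower order terms. If the equation does not depend on $x$, then positive solutions satisfy
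$$\frac1C\frac{\abs{Du}^2}{u^2}-\frac{u_t}u\leqslant C\kappa.$$
The constant $C$ depends only on $n$, $\lambda$ and $\Lambda$. It is not sharp: in the homogeneous setting of \cite{JL} the constants found there are much better.

The proof uses the equation only through the Harnack inequality for $u$ and for its increments $u(x,t)-u(x,t-h)$. For a suitable $K$, the function $u+Kt$ increases over one fixed time lag. We show that this property passes from a lag $h$ to the lag $(1-1/k)h$, with the same $K$ and a universal $k$, and we iterate. The passage rests on a time average: a short increment is close to the mean of $k$ consecutive ones, and this mean is a long increment divided by $k$. Decreasing a shift while keeping an inequality is the idea of the sliding method \cite{BN}. Deducing monotonicity from monotonicity over a positive distance by means of the Harnack inequality goes back to Caffarelli's work on flat free boundaries \cite{Ca}.

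Section 2 collects the estimates that we need on solutions and on their increments. Section 3 contains the reduction of the lag, the main theorem, and examples showing the role of the assumptions.

\paragraph{Notations}
We fix $0<\lambda\leqslant\Lambda$, $\beta\geqslant0$, $\gamma\geqslant0$ and an open set $\Omega\subset\R^n$. When $\Omega=\R^n$ we set $\dist(x,\partial\Omega)=+\infty$. The symbols $D$ and $D^2$ refer to the space variables. We also write
\begin{itemize}
\item $\Pu(X)=\sup\{\tr(aX):\ a=a^{T},\ \lambda I\leqslant a\leqslant\Lambda I\}$ for the Pucci operator, acting on symmetric matrices of any size;
\item $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, where $B_r(x)$ is an open ball;
\item $\delta_hw(x,t)=w(x,t)-w(x,t-h)$ for $h>0$.
\end{itemize}
Part of the argument takes place in an arbitrary geodesic metric space $(E,d)$, and we use the same notations there. We have
\begin{equation}\label{nest}
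(y,s)\in Q_\rho(x,t)\quad\Longrightarrow\quad Q_\ell(y,s)\subset Q_{\rho+\ell}(x,t).
\end{equation}

\section{Some a priori estimates on $u$ and its increments}

For equation (\ref{eqN}) we make the following assumption.
\paragraph{Assumption (N).}
The function $F$ is measurable with respect to $x$, and for all values of the arguments:
\begin{enumerate}[(a)]
\item $F(x,0,0,0)=0$;
\item $F(x,z,p,X)-F(x,z',p',X')\leqslant\Pu(X-X')+\beta\abs{p-p'}+\gamma\abs{z-z'}$.
\end{enumerate}
A solution of (\ref{eqN}) is a continuous function in $W^{2,1}_{n+1,\mathrm{loc}}$ that satisfies the equation almost everywhere. When $F$ does not depend on $x$, we also allow any continuous viscosity solution.

\medskip
For equation (\ref{eqD}) the corresponding assumption is the next one.
\paragraph{Assumption (D).}
The functions $A$ and $B$ are measurable with respect to $x$, and for all values of the arguments:
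\begin{enumerate}[(a)]
\item $A(x,0)=0$ and $B(x,0,0)=0$;
\item $(A(x,p)-A(x,p'))\cdot(p-p')\geqslant\lambda\abs{p-p'}^2$ and $\abs{A(x,p)-A(x,p')}\leqslant\Lambda\abs{p-p'}$;
\item $\abs{B(x,z,p)-B(x,z',p')}\leqslant\beta\abs{p-p'}+\gamma\abs{z-z'}$.
\end{enumerate}
A solution of (\ref{eqD}) is a weak solution that belongs locally to $L^\infty_tL^2_x\cap L^2_tH^1_x$. It has a continuous version \cite{AS}, which we always use.

\begin{rem}
No convexity, differentiability or homogeneity is assumed. Here are some admissible operators.
\begin{itemize}
\item $F(X)=\inf_i\sup_j(\tr(a_{ij}X)-c_{ij})$, with $\lambda I\leqslant a_{ij}\leqslant\Lambda I$ and bounded costs $c_{ij}$ normalized by $F(0)=0$.
\item $F(X)=\varphi(\tr X)$ with $\varphi(s)=s(3+\sin\log\abs s)$. Here $F(qX)/q$ has no limit as $q\to0$ or as $q\to\infty$, unless $\tr X=0$.
\item $A(p)=DL(p)$, with $\lambda I\leqslant D^2L\leqslant\Lambda I$ and $DL(0)=0$.
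\end{itemize}
\end{rem}

Both equations will be handled through one class of functions.

\begin{defn}
Let $Q$ be a cylinder in $E\times\R$ and $H\geqslant1$. A continuous function $w$ belongs to $\Ha(Q,H)$ if
\begin{equation}\label{harnack}
\sup_{Q_r(x,t-2r^2)}W\leqslant H\inf_{Q_r(x,t)}W
\end{equation}
for every function $W=\pm w+c$ with $c\in\R$ and every cylinder $Q_{2r}(x,t)\subset Q$ on which $W\geqslant0$.
\end{defn}
This class is stable under the addition of constants and under multiplication by constants. The sum of two of its elements need not belong to it. We now state the classical Harnack inequalities in the form that we use.

\begin{prop}\label{classical}
Let $Q$ be a cylinder of radius $R$ in $\R^N\times\R$ and let $0\leqslant b\leqslant b_0/R$. Let $w$ be continuous on $Q$, and assume that one of the following holds in the interior of $Q$:
\begin{enumerate}[(a)]
\item $w$ and $-w$ are viscosity subsolutions of $v_t=\Pu(D^2v)+b\abs{Dv}$;
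\item $w$ is a weak solution of $w_t=\dv\mathbf a+f$, where $\mathbf a$ and $f$ are measurable and
$$\mathbf a\cdot Dw\geqslant\lambda\abs{Dw}^2,\quad\abs{\mathbf a}\leqslant\Lambda\abs{Dw},\quad\abs f\leqslant b\abs{Dw}.$$
\end{enumerate}
Then $w\in\Ha(Q,H)$, with $H$ depending only on $N$, $\lambda$, $\Lambda$ and $b_0$.
\end{prop}
Both hypotheses are unchanged when $w$ is replaced by $\pm w+c$. Case (a) is therefore the theorem of Krylov and Safonov \cite{KS}, for viscosity solutions \cite{Wa,KST}. Case (b) is the theorem of Moser \cite{Mo}, with lower order terms \cite{AS,Tr}. The equation in (b) can indeed be read as a linear equation with a drift bounded by $b$. Where $Dw\neq0$, we set $e=Dw/\abs{Dw}$ and use the uniformly elliptic matrix $\mathbf a\otimes\mathbf a/(\mathbf a\cdot Dw)+\lambda(I-e\otimes e)$, which maps $Dw$ to $\mathbf a$.

We need three standard consequences of (\ref{harnack}).

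\begin{prop}\label{basic}
Let $w\in\Ha(Q,H)$, and define $\alpha\in(0,1]$ by $2^{-\alpha}=1-1/(2H)$.
\begin{enumerate}[(a)]
\item If $w\geqslant0$ on $Q_{\sqrt{2\tau}}(x,t)\subset Q$, then $w\leqslant Hw(x,t)$ on $Q_{\sqrt{\tau/2}}(x,t-\tau)$.
\item If $Q_R(x,t)\subset Q$ and $0<\rho\leqslant R$, then
$$\osc_{Q_\rho(x,t)}w\leqslant2\left(\frac\rho R\right)^\alpha\osc_{Q_R(x,t)}w.$$
\item If $w\geqslant0$ on $Q=Q_1(x_0,0)$ and $0<h\leqslant1/8$, then
$$w\leqslant H^{\lceil1/h\rceil}w(x_0,0)\quad\textrm{on }B_{1/2}(x_0)\times(-1/2,-h].$$
\end{enumerate}
\end{prop}

\paragraph*{Proof of the proposition}
Point (a) is (\ref{harnack}) with $r^2=\tau/2$.

For (b) we may assume that $w$ is bounded on $Q_R(x,t)$. Let $2r\leqslant R$, and let $w_-$ and $w_+$ be the infimum and the supremum of $w$ on $Q_{2r}(x,t)$. One of the functions $w-w_-$ and $w_+-w$ is at least $(w_+-w_-)/2$ at the point $(x,t-2r^2)$. By (\ref{harnack}) it is at least $(w_+-w_-)/(2H)$ on $Q_r(x,t)$. So halving the radius multiplies the oscillation by at most $2^{-\alpha}$, and (b) follows by iteration.

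For (c), let $(y,s)\in B_{1/2}(x_0)\times(-1/2,-h]$, $N=\lceil1/h\rceil$ and $r^2=\abs s/(2N)$. Take equally spaced points $x_0,x_1,\dots,x_N=y$ on a minimizing geodesic, and set $t_i=-2ir^2$. We have $d(x_i,x_{i+1})<1/(2N)\leqslant r$ and $r^2\leqslant1/32$. Hence $Q_{2r}(x_i,t_i)\subset Q$ and $(x_{i+1},t_{i+1})\in Q_r(x_i,t_i-2r^2)$. It remains to apply (\ref{harnack}) $N$ times.
\cqfd

Since the equations are autonomous, a time translate of a solution is a solution. This is why the increments of $u$ satisfy the Harnack inequality. To remove the terms of order zero we use the classical device of an additional space variable $\zeta\in\R$.

\begin{prop}\label{increments}
Let $u$ be a solution on $\Omega\times(0,T)$ of (\ref{eqN}) under (N), or of (\ref{eqD}) under (D). Let $Q_{2R}(x_0,t_0)\subset\Omega\times(0,T)$, with $\beta R\leqslant1$ and $\gamma R^2\leqslant1$. Set
$$\hat u(x,\zeta,t)=e^{\zeta/R}u(x,t),\qquad \hat Q_\rho=Q_\rho((x_0,0),t_0)\subset\R^{n+1}\times\R.$$
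Then $\hat u$ and all the increments $\delta_h\hat u$, $0<h\leqslant R^2$, belong to $\Ha(\hat Q_R,H)$, with $H$ depending only on $n$, $\lambda$ and $\Lambda$.
\end{prop}

\paragraph*{Proof of the proposition}
Let $w$ be either $u$ or $\delta_hu$. In both cases $w$ is the difference of two solutions of the same equation, because $0$ is a solution. We set $\hat w=e^{\zeta/R}w$ and $b=\beta+\gamma R+\lambda/R$, so that $bR\leqslant2+\lambda$. It is enough to check that Proposition \ref{classical} applies to $\hat w$.

Under (D), we subtract the two equations and get $w_t=\dv\mathbf a+f$, with $\mathbf a\cdot Dw\geqslant\lambda\abs{Dw}^2$, $\abs{\mathbf a}\leqslant\Lambda\abs{Dw}$ and $\abs f\leqslant\beta\abs{Dw}+\gamma\abs w$. Then
$$\hat w_t=\dv_{(x,\zeta)}\big(e^{\zeta/R}\mathbf a,\ \lambda\hat w_\zeta\big)+\big(e^{\zeta/R}f-\lambda R^{-2}\hat w\big).$$
Since $\hat w=R\hat w_\zeta$, hypothesis (b) holds.

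Under (N) we use the following well-known fact, whose proof is given in the appendix.
\begin{lem}\label{difference}
If $w$ is the difference of two solutions of (\ref{eqN}), then $w$ is a viscosity subsolution of
$$w_t=\Pu(D^2w)+\beta\abs{Dw}+\gamma\abs w.$$
\end{lem}
Let a smooth function $\phi$ touch $\hat w$ from above at some point. Then $e^{-\zeta/R}\phi$ touches $w$ from above, and in particular it has a local minimum in the variable $\zeta$ there. At that point we obtain
$$\phi_\zeta=\phi/R,\qquad\phi_{\zeta\zeta}\geqslant\phi/R^2,\qquad\phi_t\leqslant\Pu(D_x^2\phi)+\beta\abs{D_x\phi}+\gamma\abs\phi.$$
Using block diagonal matrices in the definition of $\Pu$, we also have $\Pu(D^2_x\phi)+\lambda\phi_{\zeta\zeta}\leqslant\Pu(D^2_{(x,\zeta)}\phi)$. Therefore
$$\phi_t\leqslant\Pu(D^2_{(x,\zeta)}\phi)+b\abs{D_{(x,\zeta)}\phi}.$$
The same argument applies to $-w$, so hypothesis (a) holds.
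\cqfd

\begin{rem}\label{nolift}
When $\beta=\gamma=0$ the additional variable is not needed. Proposition \ref{classical} then applies directly to $u$ and to $\delta_hu$, with $b=0$ and at all scales.
\end{rem}

\section{A Li--Yau inequality}

The main estimate does not refer to any equation. We state it on a geodesic space $(E,d)$, under the following assumption.
\paragraph{Assumption (H).}
The function $u$ is continuous and nonnegative on $Q_{2R}(x_0,t_0)$, and there exists $H\geqslant1$ such that:
\begin{enumerate}[(a)]
\item $u\in\Ha(Q_R(x_0,t_0),H)$;
\item $\delta_hu\in\Ha(Q_R(x_0,t_0),H)$ for every $h\in(0,R^2]$.
\end{enumerate}

\begin{prop}\label{core}
Under (H) there exists a constant $C_0$, depending only on $H$, such that the function
$$(x,t)\mapsto u(x,t)+C_0\frac{u(x_0,t_0)}{R^2}\,t$$
is nondecreasing with respect to $t$ on $Q_{R/4}(x_0,t_0)$.
\end{prop}

\paragraph*{Proof of the proposition}
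After a translation in time and a rescaling of the time and of the distance, we have $t_0=0$ and $R=1$. We write $Q_r=Q_r(x_0,0)$.

We begin by choosing constants, all of which depend only on $H$. Let $\alpha$ be as in Proposition \ref{basic}. We fix an integer $m\geqslant2$, then an integer $k\geqslant8$, and an integer $N_0$, such that
\begin{equation}\label{mk}
4H\left(\frac2m\right)^{\alpha/2}\leqslant\frac12,\qquad 2mH\left(\frac8k\right)^{\alpha/2}+\frac Hk\leqslant\frac18,\qquad 2^{N_0}\geqslant4H.
\end{equation}
For $h_0\in(0,1/8]$ and $j\geqslant0$ we set
$$h_j=\left(1-\frac1k\right)^jh_0,\qquad\ell_j=2\sqrt{mh_j},\qquad r_0=\frac12,\qquad r_{j+1}=r_j-(j+N_0)\ell_j.$$
The sum $\sum_j(j+N_0)\ell_j$ is a finite multiple of $\sqrt{h_0}$. We fix $h_0$ so small that this sum is at most $1/4$. Then $r_j>1/4$ for every $j$.

Now take any $M>H^{\lceil1/h_0\rceil}u(x_0,0)$, and set
$$K=\frac{2M}{h_0},\qquad U(x,t)=u(x,t)+Kt.$$
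We claim that, for every $j\geqslant0$,
\begin{equation}\label{induction}
\delta_{h_j}U\geqslant2^{-j}(u+M)\quad\textrm{on }Q_{r_j}.
\end{equation}
For $(x,t)\in Q_{1/2}$, Proposition \ref{basic}(c) gives $u(x,t-h_0)\leqslant M$. Since $Kh_0=2M$, the claim holds for $j=0$.

Suppose that it holds for some $j$. We write
$$h=h_j,\quad\eta=h/k,\quad h'=h-\eta=h_{j+1},\quad\ell=\ell_j,\qquad W=\delta_hU,\quad V=\delta_\eta U.$$
The functions $W$ and $V$ differ from increments of $u$ by constants, so they belong to $\Ha(Q_1,H)$. They satisfy
\begin{equation}\label{split}
\delta_{h'}U(y,s)=W(y,s)-V(y,s-h').
\end{equation}
Since $W>0$ on $Q_{r_j}$, we can define on this cylinder
$$\Theta(y,s)=\frac{\abs{V(y,s-h')}}{W(y,s)}.$$
Our goal is to show that $\Theta\leqslant1/2$ on $Q_{r_{j+1}}$.

We start from a rough bound. Let $(y,s)\in Q_{r_j}$. As $\sqrt{2h}\leqslant1/2$, Proposition \ref{basic}(a) applies to $u$ with $\tau=h$ and with $\tau=h'$. It shows that $u(y,s-h)$ and $u(y,s-h')$ both lie in $[0,Hu(y,s)]$. Moreover $K\eta\leqslant M$. Hence $\abs{V(y,s-h')}\leqslant H(u(y,s)+M)$, and (\ref{induction}) yields
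\begin{equation}\label{rough}
\Theta\leqslant2^jH\quad\textrm{on }Q_{r_j}.
\end{equation}
This bound is improved by the next lemma, whose proof is postponed.

\begin{lem}\label{contraction}
If $Q_\ell(y,s)\subset Q_{r_j}$, then
$$\Theta(y,s)\leqslant\frac18+\frac12\sup_{Q_\ell(y,s)}\Theta.$$
\end{lem}
For $0\leqslant i\leqslant j+N_0$, let $S_i$ be the supremum of $\Theta$ on $Q_{r_j-i\ell}$. By (\ref{nest}) and the lemma, $S_{i+1}\leqslant1/8+S_i/2$. With (\ref{rough}) and (\ref{mk}) this gives
$$\sup_{Q_{r_{j+1}}}\Theta=S_{j+N_0}\leqslant\frac14+2^{-j-N_0}\,2^jH\leqslant\frac12.$$
By (\ref{split}) we have $\delta_{h_{j+1}}U\geqslant W/2$ on $Q_{r_{j+1}}$. This proves (\ref{induction}) for $j+1$, and so for all $j$.

In particular $\delta_{h_j}U>0$ on $Q_{1/4}$ for every $j$. Let $x\in B_{1/4}(x_0)$ and $-1/16<s<t\leqslant0$. Adding consecutive increments, we get
$$U(x,t)\geqslant U\big(x,t-\lfloor(t-s)/h_j\rfloor h_j\big),$$
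and the right-hand side tends to $U(x,s)$ as $j\to\infty$. So $U$ is nondecreasing in $t$ on $Q_{1/4}$. Finally we let $M$ decrease to $H^{\lceil1/h_0\rceil}u(x_0,0)$, which gives the result with $C_0=2H^{\lceil1/h_0\rceil}/h_0$.
\cqfd

\paragraph*{Proof of Lemma \ref{contraction}}
Since $h=k\eta$, the functions $V$ and $W$ are linked by the two identities
\begin{eqnarray}
V(y,t)-V(y,t-h)&=&W(y,t)-W(y,t-\eta),\label{commute}\\
\sum_{i=0}^{k-1}V(y,t-i\eta)&=&W(y,t).\label{average}
\end{eqnarray}
We use the first one to move $V$ back in time, and the second one to estimate it there.

Set $W_*=W(y,s)$. For $0<\tau\leqslant2mh$ we have $\sqrt{2\tau}\leqslant\ell$, so Proposition \ref{basic}(a) gives
\begin{equation}\label{past}
0<W\leqslant HW_*\quad\textrm{on }Q_{\sqrt{\tau/2}}(y,s-\tau).
\end{equation}
Let $s_i=s-h'-ih$ for $0\leqslant i\leqslant m$. Then $h/2\leqslant s-s_i\leqslant2mh$, so the bounds in (\ref{past}) hold on $Q_{\sqrt h/2}(y,s_i)$. The points $(y,s_i)$ and $(y,s_i-\eta)$ lie in $Q_{\sqrt{2\eta}}(y,s_i)$, and $\sqrt{2\eta}\leqslant\sqrt h/2$ because $k\geqslant8$. By (\ref{commute}) and Proposition \ref{basic}(b) applied to $W$,
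$$\abs{V(y,s_i)-V(y,s_{i+1})}=\abs{W(y,s_i)-W(y,s_i-\eta)}\leqslant2\left(\frac8k\right)^{\alpha/2}HW_*,\quad 0\leqslant i<m.$$
Summing over $i$, we obtain
\begin{equation}\label{step1}
\abs{V(y,s-h')}\leqslant\abs{V(y,s_m)}+2mH\left(\frac8k\right)^{\alpha/2}W_*.
\end{equation}

By (\ref{average}), the number $W(y,s_m)/k$ is the mean of $k$ values taken by $V$ in $Q_{\sqrt h}(y,s_m)$. Set $\sigma=\sqrt{mh/2}$. Then $\sigma\geqslant\sqrt h$ and $Q_\sigma(y,s_m)\subset Q_\ell(y,s)$. By (\ref{past}) and Proposition \ref{basic}(b) applied to $V$,
\begin{eqnarray}
\abs{V(y,s_m)}&\leqslant&\frac{W(y,s_m)}k+\osc_{Q_{\sqrt h}(y,s_m)}V\nonumber\\
&\leqslant&\frac HkW_*+4\left(\frac2m\right)^{\alpha/2}\sup_{Q_\sigma(y,s_m)}\abs V.\label{step2}
\end{eqnarray}

Let $(y',s')\in Q_\sigma(y,s_m)$. The point $(y',s'+h')$ lies in $Q_\sigma(y,s-mh)$. This cylinder is contained in $Q_\ell(y,s)$, and it is the one that appears in (\ref{past}) for $\tau=mh$. Therefore
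\begin{equation}\label{step3}
\abs{V(y',s')}=\Theta(y',s'+h')\,W(y',s'+h')\leqslant HW_*\sup_{Q_\ell(y,s)}\Theta.
\end{equation}
The constant here does not depend on $m$, which is the purpose of going back by the time $mh$. We combine (\ref{step1}), (\ref{step2}) and (\ref{step3}), and divide by $W_*$:
$$\Theta(y,s)\leqslant2mH\left(\frac8k\right)^{\alpha/2}+\frac Hk+4H\left(\frac2m\right)^{\alpha/2}\sup_{Q_\ell(y,s)}\Theta.$$
The lemma now follows from (\ref{mk}).
\cqfd

We can now return to the equations. Recall that $\kappa(x,t)=t^{-1}+\dist(x,\partial\Omega)^{-2}+\beta^2+\gamma$.

\begin{thm}\label{main}
There exists a constant $C$, depending only on $n$, $\lambda$ and $\Lambda$, with the following property. Let $u$ be a solution on $\Omega\times(0,T)$ of (\ref{eqN}) under (N), or of (\ref{eqD}) under (D).
\begin{enumerate}[(a)]
\item The derivative $u_t$ exists and is continuous. If $u\geqslant0$, then
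\begin{equation}\label{timebound}
u_t\geqslant-C\kappa u\quad\textrm{on }\Omega\times(0,T).
\end{equation}
\item Assume in addition that the equation does not depend on $x$. Then $u$ is of class $C^1$ in $(x,t)$. If $u>0$, then
\begin{equation}\label{fullLY}
\frac1C\frac{\abs{Du}^2}{u^2}-\frac{u_t}u\leqslant C\kappa\quad\textrm{on }\Omega\times(0,T).
\end{equation}
\end{enumerate}
\end{thm}

\paragraph*{Proof of Theorem \ref{main}}
The differentiability assertions are standard (compare \cite[Section 5.3]{CC}). We include them because they follow quickly from the above.

Take a cylinder $Q_{2R}(x_0,t_0)$ as in Proposition \ref{increments}, with compact closure in $\Omega\times(0,T)$. The functions $\hat u-\inf_{\hat Q_{2R}}\hat u$ and $\sup_{\hat Q_{2R}}\hat u-\hat u$ satisfy (H) with $E=\R^{n+1}$. By Proposition \ref{core}, $\hat u$ is Lipschitz with respect to $t$ on $\hat Q_{R/4}$. So, for small $h$, the quotients $\delta_h\hat u/h$ are uniformly bounded on $\hat Q_{R/8}$. By Proposition \ref{basic}(b) they are equicontinuous on $\hat Q_{R/16}$. A subsequence converges uniformly there as $h\to0$, and $\hat u$ is a primitive in time of the limit. Every point of $\Omega\times(0,T)$ is interior to some $Q_{R/16}(x_0,t_0)$ of this kind, so $u_t$ exists and is continuous.

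Assume that $u\geqslant0$. Fix $(x_0,t_0)$, write $\kappa=\kappa(x_0,t_0)$ and choose $R^{-2}=4\kappa$. Then $Q_{2R}(x_0,t_0)\subset\Omega\times(0,T)$, $\beta R\leqslant1$ and $\gamma R^2\leqslant1$. By Proposition \ref{increments}, $\hat u$ satisfies (H). Proposition \ref{core}, read at $\zeta=0$, gives
$$u_t(x_0,t_0)\geqslant-C_1\kappa\,u(x_0,t_0),\qquad C_1=4C_0.$$
This proves (a).

For (b) we apply (a) in a moving frame. Fix $(x_0,t_0)$ and $\xi\in\R^n$, and set
$$u^\xi(x,t)=u(x+(t-t_0)\xi,t),\qquad\rho^{-2}=4\kappa+\abs\xi^2.$$
We have $\rho^2<t_0$ and $\rho+\abs\xi\rho^2\leqslant2\rho\leqslant\dist(x_0,\partial\Omega)$. So $u^\xi$ is defined on $B_\rho(x_0)\times(t_0-\rho^2,t_0+\varepsilon)$ for some $\varepsilon>0$. It solves the equation obtained by adding $\xi\cdot p$ to $F$, or to $B$. This equation is autonomous because the original one does not depend on $x$. It satisfies (N), or (D), with $\beta+\abs\xi$ in place of $\beta$.

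By (a), the derivative of $u$ in the direction $(\xi,1)$ exists and is continuous near $(x_0,t_0)$. These directions span $\R^{n+1}$, so $u$ is of class $C^1$. If $u>0$, then (a) also gives, at the point $(x_0,t_0)$,
$$u_t+\xi\cdot Du\geqslant-C_1\left(2\rho^{-2}+(\beta+\abs\xi)^2+\gamma\right)u\geqslant-10C_1(\kappa+\abs\xi^2)u.$$
We choose $\xi=-Du(x_0,t_0)/(20C_1u(x_0,t_0))$ and obtain
$$\frac{u_t}u\geqslant\frac1{40C_1}\frac{\abs{Du}^2}{u^2}-10C_1\kappa.$$
The theorem holds with $C=40C_1$.
\cqfd

\begin{cor}\label{ancient}
Assume (N) or (D), with $\Omega=\R^n$ and $\beta=\gamma=0$.
\begin{enumerate}[(a)]
\item If $u$ is a nonnegative solution on $\R^n\times(0,T)$, then $t^Cu(x,t)$ is nondecreasing in $t$. If the equation does not depend on $x$, then (\ref{integrated}) holds with $\theta=1$.
\item If $u$ is a solution on $\R^n\times(-\infty,T)$ that is bounded from below, then $u_t\geqslant0$. If $u_t(x_0,t_0)=0$ at some point, then $u$ is constant on $\R^n\times(-\infty,t_0]$. If the equation does not depend on $x$, then
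$$\abs{Du}^2\leqslant C\,(u-\inf u)\,u_t.$$
\end{enumerate}
\end{cor}

\paragraph*{Proof of the corollary}
Since $\gamma=0$, we may add constants to $u$. The first assertion of (a) is (\ref{timebound}). For the second one, we apply (\ref{fullLY}) to $u+\varepsilon$. For every $\xi\in\R^n$ it gives
$$(\partial_t+\xi\cdot D)\log(u+\varepsilon)\geqslant-\frac Ct-\frac{C\abs\xi^2}4.$$
We integrate along the segment from $(y,s)$ to $(x,t)$ and let $\varepsilon\to0$.

The two inequalities of (b) follow from Theorem \ref{main} applied to $u-\inf u+\varepsilon$, by sending the origin of time to $-\infty$ and $\varepsilon$ to $0$. Suppose that $u_t(x_0,t_0)=0$, and let $y\in\R^n$ and $s<t_0$. By Remark \ref{nolift}, a rescaled form of Proposition \ref{basic}(c) applies to the nonnegative functions $\delta_hu/h$. It bounds their value at $(y,s)$ by their value at $(x_0,t_0)$, times a constant independent of $h$. Letting $h\to0$, we get $u_t(y,s)=0$. So $u(x,t)=v(x)$ for $t\leqslant t_0$. Inequality (\ref{harnack}), applied to $v-\inf v$ on cylinders whose radius tends to infinity, shows that $v$ is constant.
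\cqfd

\begin{rem}
Theorem \ref{main} fails for coefficients that depend on time, even if the equation is linear, smooth and arbitrarily close to the heat equation. Take $n=1$, $0<\varepsilon<1/8$, $\nu\geqslant1$, and set
$$\Phi(x,t)=e^{x+t}\left(1+\varepsilon\nu^{-2}\sin(\nu x+\nu^2t)\right).$$
Each of $\Phi_t$, $\Phi_x$ and $\Phi_{xx}$ lies between $(1-4\varepsilon)e^{x+t}$ and $(1+4\varepsilon)e^{x+t}$. So $a=\Phi_t/\Phi_{xx}$ satisfies $\abs{a-1}\leqslant16\varepsilon$, and $u=\Phi_x$ is a positive solution of $u_t=(au_x)_x$ on $\R\times\R$. On the line $\nu x+\nu^2t=\pi/2$ we have
$$\frac{u_t}u=1-\frac{\varepsilon\nu}{1+\varepsilon\nu^{-2}},$$
which tends to $-\infty$ as $\nu\to\infty$. In particular, (H)(b) cannot be removed from Proposition \ref{core}.
\end{rem}

\begin{rem}
Inequality (\ref{fullLY}) does not extend to measurable dependence on $x$. Let $n=2$ and $0<\mu<1$. In polar coordinates, the function $u=2+r^\mu\cos\vartheta$ is a positive weak solution of $\dv(a(x)Du)=0$ in the unit disc, where $a(x)$ has the eigenvalue $1$ in the radial direction and $\mu^2$ in the tangential one. This is the example of Meyers \cite{Me}. Here $u_t=0$, while $Du$ is unbounded near the origin.
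\end{rem}

\begin{rem}
The usual interior estimates bound $\abs{u_t(x_0,t_0)}$ in terms of the supremum of $u$ on a cylinder $Q_R(x_0,t_0)$. They do not imply (\ref{timebound}), because this supremum is not controlled by $u(x_0,t_0)$. The caloric functions $e^{\nu x+\nu^2t}$ show this. They also show that there is no upper bound of the form $u_t\leqslant C\kappa u$.
\end{rem}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{difference}}
Let $w=u-v$. If $u$ and $v$ belong to $W^{2,1}_{n+1,\mathrm{loc}}$, then (N)(b) gives the required inequality almost everywhere. A strong subsolution in this class is a viscosity subsolution, as a consequence of the parabolic Aleksandrov maximum principle (see \cite[Section 2]{CKS}).

Suppose now that $F$ does not depend on $x$ and that $u$ and $v$ are viscosity solutions. We follow the usual doubling argument; see \cite[Theorem 5.3]{CC} for the elliptic statement. Let $\phi$ be smooth, and assume that $w-\phi$ has a strict local maximum at $P_0\in\Omega\times(0,T)$. For small $\varepsilon>0$, the function
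$$(P,P')\mapsto(u-\phi)(P)-v(P')-\frac{\abs{P-P'}^2}{2\varepsilon}$$
has a local maximum at a point $(P_\varepsilon,P'_\varepsilon)$ that tends to $(P_0,P_0)$ as $\varepsilon\to0$. Write $(P_\varepsilon-P'_\varepsilon)/\varepsilon=(p,q)\in\R^n\times\R$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} in $\R^{n+1}$ and keep the spatial blocks of the matrices that it provides. We obtain symmetric matrices $X\leqslant Y$ such that
$$q+\phi_t\leqslant F\big(u(P_\varepsilon),p+D\phi,X+D^2\phi\big),\qquad q\geqslant F\big(v(P'_\varepsilon),p,Y\big),$$
where the derivatives of $\phi$ are taken at $P_\varepsilon$. Subtracting, and using (N)(b) and the monotonicity of $\Pu$, we get
$$\phi_t\leqslant\Pu(D^2\phi)+\beta\abs{D\phi}+\gamma\abs{u(P_\varepsilon)-v(P'_\varepsilon)}.$$
It remains to let $\varepsilon\to0$.
\cqfd

\end{document}
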